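\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lmax}{\lambda_{\max}}

\title{Minimizing the Worst-Case Expected Error\\ without an SDP Solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

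\begin{document}
\maketitle

\begin{abstract}
Chen, Valiant and Valiant (NeurIPS 2020) proposed judging an estimator by its expected error over a known sampling process, with the data values chosen adversarially. Brown-Cohen (NeurIPS 2021) proved explicit runtime bounds for computing a nearly optimal semilinear estimator of the mean in this model. For $\ell_\infty$-bounded values, that proof has three nested layers: a search for the optimal value, projected online gradient descent, and an interior point method for semidefinite programming. We give a simpler proof with a single loop, which updates the estimator and a diagonal dual matrix together using one approximate top eigenvector. The analysis consists of expanding one squared distance. It uses no SDP solver, regret theorem, projection onto a ball, or restart. The same argument covers $\ell_2$-bounded values, and in both settings it gives a better runtime than the original.
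\end{abstract}

\section{Introduction}
\label{sec:intro}
A statistician often knows how a sample was collected while knowing little about the values being sampled. Chen, Valiant and Valiant \cite{CVV20} model this situation as follows. A population $\{1,\dots,n\}$ carries unknown values $x_1,\dots,x_n$. A known distribution $P$ produces a sample set $A$ and a target set $B$, and the mean of the values on $B$ must be estimated from the values on $A$. The \emph{worst-case expected error} of an estimator is its mean squared error under $P$, maximized over all suitably bounded $x$.

An estimator is \emph{semilinear} if it is linear in the observed values once $A$ and $B$ are fixed. For $\ell_\infty$-bounded values, a semidefinite program (SDP) finds one whose error is within a factor $\frac{\pi}{2}$ of the best in this class \cite{CVV20}. The main theorem of Brown-Cohen \cite{BC21} bounds the time needed to solve this program to additive accuracy $\eps$. Its proof runs online gradient descent on the estimator, and obtains every gradient from the interior point SDP solver of \cite{JKLPS20}. The iterates are confined to a ball whose radius depends on the unknown optimum, which is in turn guessed by repeated doubling. This raises a question:
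\begin{quote}
\emph{Question: Do the same guarantees follow from one elementary iteration, which neither solves SDPs nor guesses the optimum?}
\end{quote}

\subsection{Our Results}
We show that they do. The input has the same form as in the earlier papers.
\begin{definition}[\cite{CVV20}]
A \emph{sample-target distribution} $P$ is a list of $m$ equally likely pairs $(A_i,B_i)$ of subsets of $\{1,\dots,n\}$, with every $B_i$ nonempty.
\end{definition}
Write $\opt(P)$ for the least worst-case expected error of a semilinear estimator. Throughout, $\rho=\max\{2,\,n\cdot\opt(P)\}$ and $0<\eps\le1$.\footnote{These conventions are implicit in the asymptotic bounds of \cite{BC21}. In particular, the expression $\rho^2\log\rho$ is not positive for $\rho\le1$, and the algorithms there perform $\Omega(1/\eps^2)$ iterations on every input.} Let $\omega\le 3$ be any exponent for which $n\times n$ matrices can be multiplied in $O(n^\omega)$ time.

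\begin{theorem}[Informal--see Theorem~\ref{thm:infty}]
For $\ell_\infty$-bounded values, a semilinear estimator with error at most $\frac{\pi}{2}\opt(P)+\eps$ can be found in $O(\rho^2/\eps^2)$ iterations of cost $\widetilde O(mn^{\omega-1}+n^\omega)$ each.
\end{theorem}
The corresponding bounds in \cite[Theorem 2.3]{BC21} are $O(\rho^2\log\rho/\eps^2)$ iterations of cost $\widetilde O(mn^{\omega-1}+n^{7/2}\log(1/\eps))$.

\begin{theorem}[Informal--see Theorem~\ref{thm:two}]
For $\ell_2$-bounded values with $\opt(P)\le1$, a semilinear estimator with error at most $\opt(P)+\eps$ can be found in $O(\rho/\eps^2)$ iterations of cost $\widetilde O(mn/\sqrt\eps)$ each.
\end{theorem}
Here \cite[Theorem 2.4]{BC21} gives $O(\rho^2\log\rho/\eps^2)$ iterations and total time $O(mn\rho^2\log\rho/\eps^3)$. The formal versions of our theorems, in Section~\ref{sec:algos}, imply both of these earlier results. Section~\ref{sec:compare} compares the proofs.

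\subsection{Related Work}
The closest work is \cite{BC21}. We take from it the rank-one update of its $\ell_2$ algorithm, and the observation that a trace bound controls the distance to the optimal estimator. None of its lemmas is assumed.

Our other ingredients also have a history. The eigenvalue form of the SDP is the max-cut bound of Delorme and Poljak \cite{DP93}, which Poljak and Rendl \cite{PR95} identified with the semidefinite relaxation. For a fixed matrix, such eigenvalue functions are minimized by first-order methods in \cite{HR00,Tropp09}. Our one-step inequality for the estimator is the standard one for the Widrow--Hoff rule, as analyzed by Cesa-Bianchi, Long and Warmuth \cite{CLW93}. Nesterov and Rodomanov \cite{NR23} use an inequality of this kind, with constant steps and inexact eigenvectors, for optimization in relative scale. In the $\ell_2$ setting our iteration is essentially an instance of their gradient method. What we add is to move the estimator and the dual matrix simultaneously under one potential, together with a stopping rule that needs no knowledge of $\rho$.

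\subsection{Preliminaries}
Let $W_i\subseteq\R^n$ consist of the vectors supported on $A_i$, and let $b_i$ be the uniform probability vector on $B_i$. A semilinear estimator is a tuple $\va=(a_1,\dots,a_m)$ with $a_i\in W_i$. On the $i$th pair it outputs $\iprod{a_i,x}$, while the true mean is $\iprod{b_i,x}$.
\begin{definition}
For a semilinear estimator $\va$ put
\[
 M(\va)=\frac1m\sum_{i=1}^m(a_i-b_i)(a_i-b_i)^\top .
\]
Its worst-case expected error over $D\subseteq\R^n$ is $\max_{x\in D}x^\top M(\va)x$, and $\opt(P)$ is the minimum of this error over $\va$. We take $D=[-1,1]^n$ in the $\ell_\infty$ setting and $D=\{x:\norm{x}\le\sqrt n\}$ in the $\ell_2$ setting.
\end{definition}
The symbol $\norm{\cdot}$ means the Euclidean norm for vectors and the operator norm for matrices. Matrices also carry the trace inner product and its norm $\norm{\cdot}_F$. Orthogonal projection onto a subspace $W$ is written $\Pi_W$. Time is measured in operations on real numbers.

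\section{A Single Loop for the Worst-case Expected Error}
\label{sec:algos}
We begin with $\ell_\infty$-bounded values. Following \cite{CVV20,BC21}, the objective to be minimized is
\[
 \sdp_\infty(\va)=\max_{X\succeq0,\;X_{jj}=1}\iprod{M(\va),X}.
\]
It lies between the error of $\va$ and $\frac\pi2$ times that error, by the positive semidefinite Grothendieck inequality (Lemma~\ref{lem:groth} recalls the short proof). Also $\sdp_\infty(\boldsymbol 0)\le1$, because the entries of a feasible $X$ are at most $1$ and each $b_i$ is a probability vector. Hence $\sigma=\inf_{\va}\sdp_\infty(\va)$ satisfies
\[
 \sigma\le1\qquad\text{and}\qquad n\sigma\le\tfrac\pi2\rho .
\]

\paragraph{Eigenvalue Formulation.}
Let $\cY$ be the space of diagonal $n\times n$ matrices with trace zero. The usual dual of the SDP is
\begin{equation}
\label{eq:dual}
 \sdp_\infty(\va)=\inf_{Y\in\cY}\lmax\big(nM(\va)+Y\big).
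\end{equation}
To check this, consider $\iprod{nM(\va)+Y,Z}$ for $Y\in\cY$ and $Z\succeq0$ of trace one. Its maximum over $Z$ is the eigenvalue in \eqref{eq:dual}. Its infimum over $Y$ is $\iprod{M(\va),nZ}$ if $nZ$ has unit diagonal, and $-\infty$ otherwise. The function is affine in each variable, both domains are convex, and that of $Z$ is compact. So the minimax theorem \cite{Sion58} lets us exchange the maximum and the infimum, which gives \eqref{eq:dual}.

The eigenvalue $\lambda=\lmax(nM(\va)+Y)$ controls the size of both variables. Indeed, $\lambda I-Y\succeq nM(\va)\succeq0$, the trace of $\lambda I-Y$ is $n\lambda$, and $\iprod{I,Y}=0$. Therefore
\begin{equation}
\label{eq:size}
 \frac nm\sum_{i=1}^m\norm{a_i-b_i}^2=\Tr\big(nM(\va)\big)\le n\lambda,
 \qquad
 \norm{Y}_F\le\norm{\lambda I-Y}_F\le n\lambda .
\end{equation}
In particular the sublevel sets in $(\va,Y)$ are compact, so we may fix an optimal pair $(\va^*,Y^*)$ with $\lmax(nM(\va^*)+Y^*)=\sigma$.

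\paragraph{Algorithm via Joint Descent.}
By \eqref{eq:dual}, the task is a single minimization over $\va$ and $Y$. We take gradient steps in both at once.

\begin{theorem}
\label{thm:infty}
Given a sample-target distribution $P$ and $\eps\in(0,1]$, the deterministic Algorithm~\ref{alg:main} returns a semilinear estimator $\va'$ with
\[
 \sdp_\infty(\va')\le\min_{\va}\sdp_\infty(\va)+\eps .
\]
It performs $O(\rho^2/\eps^2)$ iterations and takes $O\big(\frac{\rho^2}{\eps^2}\big(mn^{\omega-1}+n^\omega\log\frac{2n}{\eps}\big)\big)$ time.
\end{theorem}
For a unit vector $v$, the matrix $\Pi_{\cY}(vv^\top)$ below is just the diagonal matrix with entries $v_j^2-\frac1n$.

\medskip
\begin{algorithm}[H]
\KwIn{A sample-target distribution $P$ and an accuracy $\eps$.}
\KwOut{A semilinear estimator.}
Set $\eta=\eps/6$, $Y^{(1)}=0$, and $a_i^{(1)}=\Pi_{W_i}b_i$ for each $i$.\\
\For{$t=1,2,\dots$}{
 Set $H_t=(1-\eta)\,nM(\va^{(t)})+Y^{(t)}$ and $\theta_t=(\eta\sqrt t-1)/n$.\\
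 Find a unit vector $v$ with $\mu_t:=v^\top H_tv\ge(1-\eta)\lmax(H_t)-\eta$.\label{line:eig}\\
 $a_i^{(t+1)}\gets a_i^{(t)}-\eta\,\iprod{a_i^{(t)}-b_i,v}\,\Pi_{W_i}v$ for each $i$.\\
 $Y^{(t+1)}\gets Y^{(t)}-\eta\,\Pi_{\cY}(vv^\top)$.\\
 Let $t^*=\argmin_{s\le t}\mu_s$. If $\mu_{t^*}\le\theta_t+\eta$, \Return $\va^{(t^*)}$.
}
\caption{Joint descent on the estimator and the dual matrix.}
\label{alg:main}
\end{algorithm}

\begin{proof}
We follow the squared distance to the optimal pair,
\[
 \Phi_t=\frac nm\sum_{i=1}^m\norm{a_i^{(t)}-a_i^*}^2+\frac12\norm{Y^{(t)}-Y^*}_F^2 .
\]
Since $a_i^{(1)}-a_i^*=\Pi_{W_i}(b_i-a_i^*)$, the bounds \eqref{eq:size} give $\Phi_1\le n\sigma+\frac12(n\sigma)^2\le\frac12(1+n\sigma)^2$.

\emph{One step.} Put $r_i=\iprod{a_i^{(t)}-b_i,v}$ and $r_i^*=\iprod{a_i^*-b_i,v}$. We have $a_i^{(t)}-a_i^*\in W_i$ and $Y^{(t)}-Y^*\in\cY$, while $\norm{\Pi_{W_i}v}\le1$ and $\norm{\Pi_\cY(vv^\top)}_F\le1$. Expanding the squares and using $2r_ir_i^*\le r_i^2+(r_i^*)^2$, we get
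\begin{align*}
 \norm{a_i^{(t+1)}-a_i^*}^2-\norm{a_i^{(t)}-a_i^*}^2
 &\le-2\eta r_i(r_i-r_i^*)+\eta^2r_i^2
 \le\eta\big((r_i^*)^2-(1-\eta)r_i^2\big),\\
 \tfrac12\norm{Y^{(t+1)}-Y^*}_F^2-\tfrac12\norm{Y^{(t)}-Y^*}_F^2
 &\le\eta\,v^\top(Y^*-Y^{(t)})v+\tfrac12\eta^2 .
\end{align*}
Multiply the first line by $n/m$, sum over $i$, and add the second line. The result is
\begin{equation}
\label{eq:step}
 \Phi_{t+1}-\Phi_t\le\eta\,v^\top\big(nM(\va^*)+Y^*-H_t\big)v+\tfrac12\eta^2
 \le\eta(\sigma-\mu_t)+\tfrac12\eta^2 .
\end{equation}

\emph{Stopping.} Summing \eqref{eq:step} and using $\Phi_{t+1}\ge0$ yields $\min_{s\le t}\mu_s\le\sigma+\frac\eta2+\frac{(1+n\sigma)^2}{2\eta t}$. The condition $\theta_t\ge\sigma$ says that $\eta^2t\ge(1+n\sigma)^2$, so
\begin{equation}
\label{eq:stop}
 \theta_t\ge\sigma\quad\Longrightarrow\quad\min_{s\le t}\mu_s\le\sigma+\eta .
\end{equation}
Thus the algorithm halts no later than the first $t$ with $\theta_t\ge\sigma$, which is $\lceil(1+n\sigma)^2/\eta^2\rceil=O(\rho^2/\eps^2)$. When it halts, $\mu_{t^*}\le\sigma+\eta$. This follows from the stopping test if $\theta_t<\sigma$, and from \eqref{eq:stop} otherwise.

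\emph{Accuracy.} Taking $Y=Y^{(t)}/(1-\eta)$ in \eqref{eq:dual} shows that $\lmax(H_t)\ge(1-\eta)\sdp_\infty(\va^{(t)})\ge0$. By line~\ref{line:eig}, the output therefore obeys $(1-\eta)^2\sdp_\infty(\va')\le\mu_{t^*}+\eta\le\sigma+2\eta$. As $\sigma\le1$ and $\eta\le\frac16$,
\[
 \sdp_\infty(\va')\le\frac{\sigma+2\eta}{1-2\eta}=\sigma+\frac{2\eta(1+\sigma)}{1-2\eta}\le\sigma+6\eta=\sigma+\eps .
\]

\emph{Runtime.} Forming $H_t$ takes $\lceil m/n\rceil$ products of $n\times n$ matrices, and the updates take $O(mn)$ time. Each update changes the entries of $Y$ by at most $\eta$, so $H_t+tI\succeq0$. Apply repeated squaring (Lemma~\ref{lem:square}) to this matrix with relative error $\eta/t$. It gives a unit vector with $v^\top H_tv\ge(1-\eta/t)\lmax(H_t)-\eta$, which suffices for line~\ref{line:eig}. Since $t=O(n^2/\eps^2)$, this costs $O(n^\omega\log\frac{2n}\eps)$.
\end{proof}

\paragraph{Values Bounded in $\ell_2$.}
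In this setting the error of $\va$ is exactly $\sdp_2(\va)=\lmax(nM(\va))$. This is the right side of \eqref{eq:dual} with $\cY=\{0\}$, so the proof above applies with the dual matrix deleted.

\begin{theorem}
\label{thm:two}
Suppose $\opt(P)\le1$ in the $\ell_2$ setting, and let $\eps,\gamma\in(0,1]$. Run Algorithm~\ref{alg:main} with $\cY=\{0\}$ and $\theta_t=\eta^2t/n$, using a randomized Krylov method in line~\ref{line:eig}. With probability at least $1-\gamma$ the output satisfies
\[
 \sdp_2(\va')\le\min_{\va}\sdp_2(\va)+\eps .
\]
The algorithm performs $O(\rho/\eps^2)$ iterations and takes $O\big(\frac{\rho}{\eps^{5/2}}\,mn\log^2\frac{\rho}{\eps\gamma}\big)$ time.
\end{theorem}
For constant $\gamma$ the time is $O(mn\rho^2/\eps^3)$, with no hidden factor of $\log n$. The $\ell_2$ algorithm of \cite{BC21} is also randomized, through the random start of its power method. Appendix~\ref{app:two} supplies the details, most of which concern the cost of the eigenvector.

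\section{The algorithm of Brown-Cohen}
\label{sec:compare}
We close by explaining why each layer of the proof in \cite{BC21} can be dropped.

First, that proof descends on $\sdp_\infty(\va)$ itself, and evaluating this function means solving an SDP. Its runtime bound thus rests on the main theorem of \cite{JKLPS20}. But by \eqref{eq:size} the optimal dual matrix lies within distance $O(\rho)$ of zero. Gradient steps of unit size cover that distance, to accuracy $\eps$, in $O(\rho^2/\eps^2)$ iterations, a number that the theorem allows anyway. So one dual update per iteration can replace the solver.

Second, the regret theorem used there requires bounded gradients on a bounded domain. This leads to a ball, a formula for projecting onto its intersection with a subspace, and a gradient estimate inside it. For squared loss, however, the second-order term $\eta^2r_i^2$ is a multiple of the loss itself. The factor $1-\eta$ in $H_t$ absorbs it wherever the iterates may be.

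Third, the radius and the number of iterations in \cite{BC21} depend on $\opt(P)$, so the algorithm is rerun with a sequence of guesses. Our updates do not involve $\opt(P)$, and the rising threshold $\theta_t$ ends a single run at an appropriate time.

\appendix

\section{Standard facts for the \texorpdfstring{$\ell_\infty$}{l-infinity}-bounded case}
\label{app:infty}
Both facts below are classical, and we prove them only for completeness. The first is the $\frac\pi2$ bound \cite{Rietz74,Nes98}, on which \cite{CVV20,BC21} also rely. The argument is that of Rietz, as presented in \cite{AN06}.

\begin{lemma}
\label{lem:groth}
If $e=\max_{x\in[-1,1]^n}x^\top M(\va)x$, then $e\le\sdp_\infty(\va)\le\frac\pi2e$.
\end{lemma}
\begin{proof}
By convexity $e$ is attained at a sign vector $x$, and $xx^\top$ is feasible for the SDP. Conversely, given a feasible $X$, draw $g\sim N(0,X)$ and put $x_j=\sign(g_j)$. Since $g_k-X_{jk}g_j$ is independent of $g_j$, we have $\E xg^\top=\sqrt{2/\pi}\,X$. The covariance matrix of $\sqrt{\pi/2}\,x-g$ is therefore $\frac\pi2\E xx^\top-X\succeq0$. Pairing it with $M(\va)\succeq0$ gives $\iprod{M(\va),X}\le\frac\pi2\E x^\top M(\va)x\le\frac\pi2e$.
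\end{proof}

The second is the power method, carried out by repeated squaring.

\begin{lemma}
\label{lem:square}
Given a $d\times d$ matrix $G\succeq0$ and $\delta\in(0,1)$, a unit vector $v$ with $v^\top Gv\ge(1-\delta)\norm G$ can be found deterministically in $O(d^\omega\log\frac{2d}\delta)$ time.
\end{lemma}
\begin{proof}
We may assume $G\ne0$. Let $k$ be the least power of two with $k\ge d/\delta$. Compute $G^k$ by squaring, take its longest column $w=G^ke_j$, and set $v=w/\norm w$. Then $\norm w^2\ge\norm G^{2k}/d$. By the spectral theorem there is a random variable $\Lambda\ge0$ with $\E\Lambda^p=e_j^\top G^pe_j$ for all integers $p\ge0$. Jensen's inequality gives
\[
 v^\top Gv=\frac{\E\Lambda^{2k+1}}{\E\Lambda^{2k}}\ge\big(\E\Lambda^{2k}\big)^{1/(2k)}=\norm w^{1/k}\ge d^{-1/(2k)}\norm G\ge(1-\delta)\norm G.\qedhere
\]
\end{proof}

\section{Details of the \texorpdfstring{$\ell_2$}{l-2}-bounded case}
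\label{app:two}
Where \cite{BC21} quotes a bound for the power method, we quote one for the Krylov method. Let $H\succeq0$ be nonzero, let $g$ be a standard Gaussian vector, and let $K$ be the span of $g,Hg,\dots,H^{q+1}g$. Then for $\delta\in(0,1)$,
\begin{equation}
\label{eq:krylov}
 \Pr\Big[\max_{v\in K,\,\norm v=1}v^\top Hv<(1-\delta)\norm H\Big]\le4\sqrt{\Tr H/\norm H}\;e^{-2q\sqrt\delta}.
\end{equation}
This follows from \cite[Theorem 1.6]{Tropp22} with block size one and depth parameters $q_1=1$, $q_2=q$. The stable rank $\sum_j\big(\frac{\lambda_j-\lambda_{\min}}{\lmax-\lambda_{\min}}\big)^2$ appearing there is at most $\Tr H/\norm H$ when $H\succeq0$. (For a multiple of the identity, \eqref{eq:krylov} is trivial.)

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Now $\sigma=\min_{\va}\sdp_2(\va)=\opt(P)\le1$. In the proof of Theorem~\ref{thm:infty} every term coming from $Y$ vanishes, leaving
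\[
 \Phi_1\le n\sigma,\qquad\Phi_{t+1}-\Phi_t\le\eta(\sigma-\mu_t).
\]
These hold for any choice of unit vectors $v$. Hence $\min_{s\le t}\mu_s\le\sigma+n\sigma/(\eta t)$, which proves \eqref{eq:stop} for $\theta_t=\eta^2t/n$. As before, the algorithm halts within $\lceil\rho/\eta^2\rceil$ iterations, and $\sdp_2(\va')\le\sigma+\eps$ provided line~\ref{line:eig} always succeeds.

It remains to implement that line for $H=H_t\succeq0$. From the vectors $a_i^{(t)}-b_i$ we can compute $\Tr H$, or multiply a vector by $H$, in $O(mn)$ time. Since every $\mu_s$ is nonnegative, $\Phi_t\le\rho+t$. The triangle inequality and \eqref{eq:size} then give $\Tr H\le2\Phi_t+2n\sigma=O(\rho/\eps^2)$. Build $K$ from a fresh Gaussian vector, with
\[
 q=\Big\lceil\eta^{-1/2}\ln\frac{8t^2(1+\Tr H/\eta)}{\gamma}\Big\rceil=O\Big(\eps^{-1/2}\log\frac\rho{\eps\gamma}\Big),
\]
and obtain $v$ by applying Lemma~\ref{lem:square}, with $\delta=\eta/2$, to the quadratic form of $H$ restricted to $K$.

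If $\norm H\le\eta$, every unit vector satisfies line~\ref{line:eig}. Otherwise \eqref{eq:krylov} shows that $v^\top Hv\ge(1-\eta/2)^2\norm H\ge(1-\eta)\norm H$, except with probability at most $\gamma/(2t^2)$. These probabilities sum to less than $\gamma$.

Finally, $H$ has rank at most $m$, so $d=\dim K\le\min\{q+2,\,m+1,\,n\}$. An orthonormal basis of $K$ and the matrix of the restricted form therefore cost $O(qmn)$ time, and Lemma~\ref{lem:square} costs $O(d^3\log\frac{4d}\eta)=O(qmn\log\frac\rho{\eps\gamma})$. Multiplying by the number of iterations gives the stated runtime.
\end{proof}

\end{document}
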